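# Strength of quench-induced collective excitations: breathing, hydrodynamic and acoustic modes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of an interaction quench $g_0\to g_xg_0$ in a trapped two-dimensional condensate show both conformal and hydrodynamic frequencies. This has been attributed to broken scale invariance. We derive the hybrid spectrum, with line strengths and error bounds, from the exactly scale-invariant nonlinear Gross–Pitaevskii equation in the Thomas–Fermi regime. For a quench of any strength, the cloud stays close to a self-similar breathing motion for all time. The energy per particle left in the breathing frame is $(\hbar\omega_0)^2(g_x-1-\ln g_x)/6\mu_1$ at leading order, where $\mu_1$ is the final chemical potential. Every radial hydrodynamic mode is excited, and we give its amplitude in closed form. After a weak quench, the leftover energy lies mainly in acoustic modes of frequency of order $\omega_0(\mu_1/\hbar\omega_0)^{1/3}$.

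## I. Introduction

An interaction quench is a simple way to probe the collective modes of a Bose–Einstein condensate. To interpret the resulting spectrum one needs the strengths of the lines as well as their positions. We calculate these strengths for the two-dimensional Gross–Pitaevskii (GP) equation

$$
i\hbar\,\partial_t\psi=\Big[-\frac{\hbar^2}{2m}\nabla^2+\frac12m\omega_0^2r^2+g|\psi|^2\Big]\psi .\tag{1}
$$

The $N$ atoms start in the ground state at $g=g_0>0$. At $t=0$ the coupling jumps to $g_1=g_xg_0>0$.

Two theories describe the low-lying radial motion. The SO(2,1) symmetry gives a ladder of even multiples of $\omega_0$ [2,3]. Stringari's hydrodynamics gives the frequencies $\omega_0\sqrt{2n(n+1)}$ [4]. Song *et al.* [1] found both families numerically, and ascribed the second to a breakdown of scale invariance at a short-distance cutoff. They gave no formula for the strength of either family. For high-lying modes they introduced a post-quench effective chemical potential $\frac23g_x\mu_0$.

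The hydrodynamic frequencies are known to arise formally from the linearized Eq. (1) [5]. This does not tell us whether a quench excites them. Indeed, within Thomas–Fermi (TF) hydrodynamics a change of $g$ is absorbed by a scaling transformation [3,6], so the modes $n\ge2$ have zero amplitude. Any excitation comes from the quantum pressure, which is most important in a thin surface layer. The static properties of this layer are known [7–11], and Fetter and Feder studied its effect on the mode frequencies [9].

Here we determine how this layer drives the nonlinear quench dynamics. The new results are Theorems 1–3. We borrow the conformal transformation [2,3,6], the ground-state expansion of Gallo and Pelinovsky [10], the energy splitting of Lassoued and Mironescu [12], and the Tracy–Widom tail constant [13]. All results are analytical, and the proofs are in the appendices.

## II. Strength of low-lying excitations

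Let $\mu_i=\omega_0\sqrt{mg_iN/\pi}$ be the TF chemical potentials, and put

$$
\epsilon=\frac{\hbar\omega_0}{2\mu_1},\qquad \eta=g_x-1 .
$$

We measure time in units of $1/\omega_0$, length in units of the final TF radius, and density in units of $2\mu_1/g_1$. After the quench,

$$
i\epsilon\,\partial_t\psi=\Big[-\frac{\epsilon^2}{2}\nabla^2+\frac{r^2}{2}+|\psi|^2\Big]\psi,\qquad \int|\psi|^2=\frac\pi4 .\tag{2}
$$

Let $\phi_s>0$ be the minimizer, at mass $\pi/4$, of

$$
E_s[\chi]=\frac12\int\big(s|\nabla\chi|^2+r^2|\chi|^2+|\chi|^4\big).
$$

The final ground state is $\phi=\phi_{s_1}$ with $s_1=\epsilon^2$, and we write $\rho=\phi^2$. The initial state is a dilation of $\phi_{s_0}$ with $s_0=g_x\epsilon^2$.

We pass to the breathing frame through

$$
\psi(r,t)=\frac{e^{i\dot br^2/2\epsilon b}}{b}\,\chi\Big(\frac rb,\tau\Big),\qquad
b^2=\frac{\cos^2t+g_x\sin^2t}{\sqrt{g_x}},\qquad \tau=\int_0^t\frac{dt'}{b^2}.\tag{3}
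$$

Since $\ddot b+b=b^{-3}$, the field $\chi$ solves Eq. (2) in the time $\tau$, with $\chi(r,0)=\phi_{s_0}(r)$. An interaction quench is thus exactly a breathing motion combined with a quench $s_0\to s_1$ of the kinetic coefficient.

Write $\chi=\phi v$ and $\sigma=|\chi|^2-\rho$. The splitting of Ref. [12] expresses the conserved excitation energy in this frame as

$$
\mathcal E=E_{s_1}[\chi]-E_{s_1}[\phi]=\frac12\int\big(\epsilon^2\rho|\nabla v|^2+\sigma^2\big).\tag{4}
$$

**Theorem 1.** *Let $\bar s=\max(s_0,s_1)$ be small. Then, uniformly in $g_x$,*

$$
\mathcal E=\frac{\pi}{12}\,\epsilon^2\,(g_x-1-\ln g_x)\,[1+O(\bar s^{1/3})].\tag{5}
$$

*Consequently, for all times,*

$$
\frac{\|\sigma(\tau)\|_2}{\|\rho\|_2}\le\epsilon\sqrt{2(g_x-1-\ln g_x)}\;[1+O(\bar s^{1/3})].\tag{6}
$$

In physical units, Eq. (5) is the energy per particle quoted in the abstract. For $\mu_0=52.5\,\hbar\omega_0$ and $g_x=1.6$, two values used in Ref. [1], the leading term of Eq. (6) is $0.4\%$.

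We next resolve $\sigma$ into hydrodynamic modes. Fix a smooth cutoff $0\le\Xi(r)\le1$, equal to $1$ for $r\le2$ and to $0$ for $r\ge3$. With $P_n$ the Legendre polynomial, define

$$
\theta_n=\Xi(r)P_n(2r^2-1),\qquad a_n(\tau)=\frac{2n+1}{\pi}\int\theta_n\sigma,\qquad \omega_n=\sqrt{2n(n+1)} .
$$

A perturbation equal to $aP_n(2r^2-1)$ on the unit disk has $a_n=a$.

**Theorem 2.** *Fix $n\ge1$ and a compact range of $g_x>0$. There is a constant $C$ such that, for small $\epsilon$ and all $\tau\ge0$,*

$$
\big|a_n(\tau)-\eta\epsilon^2A_n\cos\omega_n\tau\big|\le C|\eta|\,\epsilon^2\big(|\eta|+\epsilon^{2/3}\big)(1+\tau),\tag{7}
$$

*where*

$$
A_n=\frac{2n+1}{3}\Big\{(n^2+n-1)\Big[\ln\frac1\epsilon+c_0-3H_n\Big]+2n^2+2n-1\Big\}.\tag{8}
$$

*Here $H_n=\sum_{k=1}^n1/k$ and $c_0=-1-\frac32\ln2-12\zeta'(-1)\approx-0.0547$.*

The signal exceeds the error for $1+\tau\ll\ln(1/\epsilon)/(|\eta|+\epsilon^{2/3})$. For a strong quench, Eq. (7) establishes the logarithmic term. For a weak quench it also establishes the constant term, and holds over many periods.

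Equations (3) and (7) give the hybrid spectrum in laboratory time. With $\kappa=(\sqrt{g_x}-1)/(\sqrt{g_x}+1)$, the relation $\tan\tau=\sqrt{g_x}\tan t$ yields

$$
\frac1{b^2}=1+2\sum_{j\ge1}\kappa^j\cos2jt,\qquad
e^{i\omega_n\tau}=e^{i\omega_nt}\Big(\frac{1-\kappa e^{-2it}}{1-\kappa e^{2it}}\Big)^{\omega_n/2}.\tag{9}
$$

The even-integer lines are the harmonics of a single breathing motion, and their strength does not depend on $\epsilon$. The hydrodynamic lines have strength $\eta\epsilon^2A_n$. Each has sidebands at $|\omega_n+2j|$, and the first pair has relative amplitude $\pm\kappa\omega_n/2$ for small $\kappa$.

Both families therefore occur in an equation with exact SO(2,1) symmetry and no cutoff. Their coexistence is not evidence that scale invariance is broken. A seed such as the one used in Ref. [1] can excite the same hydrodynamic lines even at $g_x=1$, because the oscillator equation (C5) holds for any radial initial state.

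## III. Energy of high-lying excitations

The amplitude in Eq. (7) corresponds to an energy of order $\eta^2\epsilon^4\ln^2\epsilon$, far below $\mathcal E$. The next result locates the bulk of $\mathcal E$.

**Theorem 3.** *In the limit $\eta\to0$, decompose $\mathcal E$ among the exact radial Bogoliubov modes of $\phi$, with frequencies $\Omega_j$. For small $\epsilon$ and any $K\ge1$, the fraction carried by modes outside the window*

$$
K^{-1}\epsilon^{-1/3}\le\Omega_j\le K\epsilon^{-1/3}
$$

*is at most $C(K^{-2}+\epsilon^{4/3})$, with $C$ independent of $K$ and $\epsilon$.*

These modes are acoustic, since their energies lie far above $\hbar\omega_0$ and far below $\mu_1$. The same scale is visible in Eq. (8), where $\ln(1/\epsilon)-3H_n\approx\ln(1/\epsilon n^3)$.

Theorem 1 also extends the effective chemical potential of Ref. [1] to all times. That quantity is the density-weighted mean of the interaction potential $g_1|\psi|^2$. Equations (3) and (6), with $\int\rho^2=\pi/12+O(\epsilon^2\ln\epsilon)$ from Appendix A, give in physical units

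$$
\mu_{\rm eff}(t)=\frac{2\mu_0}{3}\,\frac{g_x}{\cos^2\omega_0t+g_x\sin^2\omega_0t}\,[1+O(\epsilon)]\tag{10}
$$

for $g_x$ in a compact range. The constant $\frac23g_x\mu_0$ is the value at $t=0$. After a quarter of a trap period, $\mu_{\rm eff}$ is back at its pre-quench value.

## IV. Conclusion

An interaction quench produces a self-similar breathing motion and a small remainder. We have found the energy of this remainder, bounded it for all time, and computed its amplitude in each radial hydrodynamic mode. The hybrid spectrum of Ref. [1] follows without any breaking of scale invariance, and Eqs. (8) and (9) give line strengths that can be tested.

The results hold within GP theory and are asymptotic in $\epsilon$, with $n$ fixed in Theorem 2. For strong quenches we control individual lines only over a logarithmically long time. Theorem 3 is a linear-response statement. We have not treated the damping of seeded plane waves.

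## Appendix A: Ground-state estimates

In the appendices $s$ is a small parameter, $\phi=\phi_s$ and $\rho=\phi^2$. Primes denote radial derivatives, and $\dot\rho=\partial_s\rho$. Constants $c,C>0$ do not depend on $s$, and $f\asymp g$ means $cg\le f\le Cg$.

We use the standard facts that $\phi$ is smooth and radially decreasing, and that $e(s)=E_s[\phi_s]$ tends to the TF value $\pi/12$. Let $\lambda$ be the exact chemical potential, and define

$$
\delta=(s/2)^{1/3},\quad p=\lambda-\frac{r^2}2,\quad W=\delta+|p|,\quad h=-\frac{\phi'}\phi,\quad T=\frac12\int\phi'^2 .
$$

The ground-state equation reads

$$
Q:=\rho-p=\frac s2\frac{\nabla^2\phi}{\phi}=\frac s2\Big(h^2-h'-\frac hr\Big).\tag{A1}
$$

The operator $L=-\frac s2\nabla^2+Q$ is nonnegative and annihilates $\phi$. Since $L+2\rho>0$, the implicit function theorem makes $\phi$ smooth in $s$, and $\dot e=T$. The virial theorem gives

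$$
\int r^2\rho=e,\qquad \int\rho^2=e-2sT,\qquad \frac\pi4\lambda=\frac32e-sT .\tag{A2}
$$

As $0\le sT\le e-\pi/12\to0$, we have $\lambda\to1/2$.

**Quoted expansion.** Set $\phi(r)=\sqrt\lambda\,U(r/\sqrt{2\lambda})$, $\varepsilon=\sqrt s/2\lambda$ and $z=p/(\lambda\varepsilon^{2/3})$. Theorem 1 and Section 2.1 of Ref. [10] give, uniformly in space,

$$
U=\varepsilon^{1/3}\big[\nu_0+\varepsilon^{2/3}\nu_1+\varepsilon^{4/3}\nu_2\big](z)+O(\varepsilon^2).
$$

Here $\nu_0>0$ is the Hastings–McLeod solution of $4\nu_{zz}+z\nu=\nu^3$, and $\nu_1,\nu_2$ are bounded. As $z\to+\infty$, $\nu_0=z^{1/2}[1+O(z^{-3})]$ and $\nu_k=O(z^{1/2-2k})$. Because $z\le\varepsilon^{-2/3}$, it follows that

$$
\rho\asymp W\quad(p\ge-\delta),\qquad |Q|\le C\delta^3W^{-2}\quad(p\ge0).\tag{A3}
$$

**Interior derivatives.** Integrate $(r\phi')'=2rQ\phi/s$ using $r\,dr=-dp$. For $p\ge0$ this gives

$$
|\phi'|\le CrW^{-1/2},\qquad |\phi''|\le CW^{-3/2},\qquad h\le C/W .\tag{A4}
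$$

For $p\ge\delta$, the function $F=\phi-\sqrt p$ obeys $|F|\le C\delta^3W^{-5/2}$ and $|F''|\le CW^{-3/2}$. Taylor's formula on an inward interval of length $\delta^{3/2}W^{-1/2}$ then gives $|F'|\le C\delta^{3/2}W^{-2}$. Hence, for $p\ge\delta$,

$$
\phi'^2=\frac{r^2}{4p}+O(\delta^{3/2}W^{-5/2}),\qquad |Q'|\le C(\delta/W)^{3/2}.\tag{A5}
$$

**Exterior.** For $p\le0$, Eq. (A3) and monotonicity give $Q\asymp W$. We claim that

$$
h\asymp(W/s)^{1/2},\qquad \rho\le C\delta\,e^{-c(r-\sqrt{2\lambda})/\delta}.\tag{A6}
$$

Use $h'=h^2-h/r-2Q/s$, and put $\ell=(s/W)^{1/2}$ at a given point. If $h\ell$ were a large constant there, then $h'\ge h^2/2$ would hold on the next interval of length $\ell$, and $h$ would blow up. If $h\ell$ were a small constant, then $h'\le-c/\ell^2$ would hold from there on, and $h$ would become negative. Both are impossible. Integrating $\rho'=-2h\rho$ gives the bound on $\rho$.

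These estimates give $T=O(\ln(1/\delta))$. Therefore $e-\pi/12$ and $\lambda-1/2$ are both $O(\delta^3\ln(1/\delta))$.

**Negligible terms.** Define

$$
B=\begin{cases}\delta^3/W+\delta^{5/2},&p\ge0,\\ \min(W,W^2),&p<0.\end{cases}
$$

A function is *negligible*, written $\mathcal R$, if $|\mathcal R|\le CB$. By Eqs. (A3), (A4) and (A6), the following are negligible:

- any function of size $O(\delta^{5/2})$;
- the functions $pQ$, $sh$ and $\delta^{5/2}Q$, restricted to $r\le3$;
- any function of size $O(W)$ supported in $r\ge2$.

The same estimates give

$$
B\le CW,\qquad \int\frac{B^2\rho}{W}\le C\delta^5,\qquad \int\frac{Q^2\rho}{W}\le C\delta^3 .\tag{A7}
$$

For a large fixed $M$, Eq. (A3) gives $Q+M\rho=(M+1)\rho-p\ge cW$ everywhere. Since $L\ge0$, every real $u$ satisfies

$$
\int Wu^2\le C\langle u,(L+M\rho)u\rangle\le CM\langle u,(L+\rho)u\rangle .\tag{A8}
$$

Take $u=|\chi|-\phi$, so that $\sigma=2\phi u+u^2$. We have $\rho u^2\le\sigma^2$ and $\langle u,Lu\rangle\le\langle\chi,L\chi\rangle=\frac s2\int\rho|\nabla v|^2$. Thus $\int Wu^2\le C\mathcal E$, and Cauchy–Schwarz with Eq. (A7) gives

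$$
\Big|\int\mathcal R\sigma\Big|\le C\big(\delta^{5/2}\sqrt{\mathcal E}+\mathcal E\big).\tag{A9}
$$

We also need the linear version. The Hessian of the energy with respect to the density is the symmetric operator

$$
\mathcal Af=f+\tfrac12\phi^{-1}L(f/\phi),\qquad \|f\|_{\mathcal A}^2=\int f\mathcal Af .
$$

Taking $u=f/2\phi$ in Eq. (A8) gives

$$
\Big|\int\mathcal Rf\Big|\le C\delta^{5/2}\|f\|_{\mathcal A},\qquad \Big|\int Qf\Big|\le C\delta^{3/2}\|f\|_{\mathcal A}.\tag{A10}
$$

## Appendix B: Moment equation

For a smooth, compactly supported radial vector field $\xi(r)\hat r$, put

$$
\mathcal M[\xi]=\mathcal A\operatorname{div}(\rho\xi),\qquad D=\rho^{-1}\operatorname{div}(\rho\xi)=\operatorname{div}\xi-2h\xi .
$$

There are two useful forms:

$$
\mathcal M[\xi]=\rho D-\frac s4(\nabla^2D-2hD'),\tag{B1}
$$

$$
\mathcal M[\xi]=\operatorname{div}(p\xi)-Q\Big(\xi'-\frac\xi r\Big)+sh\xi''-\frac s4\nabla^2\operatorname{div}\xi .\tag{B2}
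$$

The first is the definition of $\mathcal A$. The second follows on inserting $D$ and using $\rho'=Q'-r$, Eq. (A1) and its derivative.

Let $\Theta$ be radial with $\Theta'=\xi$. The continuity and momentum equations of the GP flow give the local virial identity

$$
\partial_\tau^2\int\Theta|\chi|^2=\int\Big(s|\chi'|^2\Theta''+\tfrac12|\chi|^4\nabla^2\Theta-|\chi|^2r\Theta'-\tfrac s4|\chi|^2\nabla^4\Theta\Big).
$$

Insert $|\chi'|^2=\rho|v'|^2+\phi'(\phi+\sigma/\phi)'$ and subtract the same identity for $\phi$. One integration by parts gives

$$
s\int\xi'\phi'(\sigma/\phi)'=\int\sigma(-2Q\xi'+sh\xi'').
$$

The terms linear in $\sigma$ then add up to Eq. (B2). We obtain the exact equation

$$
\partial_\tau^2\int\Theta\sigma=\int\sigma\,\mathcal M[\Theta']+\int\Big(s\rho|v'|^2\Theta''+\tfrac12\sigma^2\nabla^2\Theta\Big).\tag{B3}
$$

By Eq. (4), the last integral is $O(\mathcal E)$ whenever $\Theta''$ and $\Theta'/r$ are bounded.

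**Hydrodynamic test function.** Write $\theta=\theta_n$. For $r\le2$, Legendre's equation reads $\operatorname{div}[\frac12(1-r^2)\nabla\theta]=-\omega_n^2\theta$. With $\beta=\theta''(1)-\theta'(1)$, we also have $\theta''-\theta'/r=\beta+O(|p|+\delta^{5/2})$ there. Equation (B2) gives

$$
\mathcal M[\theta']=-\omega_n^2\theta-\beta Q+\mathcal R .\tag{B4}
$$

**Surface corrector.** The term $\beta Q$ is not negligible, so we construct a field that cancels it. Let $w=\Xi(\bar w-3r^2)$, with the constant $\bar w$ fixed by $\int\rho w=0$. By Eq. (A2), $\bar w=1+O(\delta^3\ln(1/\delta))$. Define

$$
\xi_1=\Xi\,pr,\qquad \xi_2=\frac1{r\rho}\int_0^r\rho w\,r'dr',\qquad \xi_c=\xi_2-\xi_1 .
$$

All three fields vanish for $r\ge3$, and $\xi_2$ has $D=w$. Apply Eq. (B1) to $\xi_2$ and Eq. (B2) to $\xi_1$. For $r\le2$ the difference is

$$
p(\bar w-2\lambda)+Q(\bar w-4r^2)+O(s+sh).
$$

Since $\bar w-4r^2=-3+O(|p|+\delta^{5/2})$, we find on the whole plane

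$$
\mathcal M[\xi_c]=-3Q+\mathcal R .\tag{B5}
$$

It remains to bound $\xi_c$. For $p\ge0$, use $\rho=p+Q$, Eq. (A3), and the identity $\int_0^rp(2\lambda-3r'^2)r'dr'=r^2p^2$. The leading terms of $\xi_2$ and $\xi_1$ cancel, leaving

$$
|\xi_c|\le Cr\Big(\frac{\delta^3}{W^2}+\frac{\delta^3\ln(1/\delta)}{W}\Big).
$$

In particular $|\xi_2|\le CrW$ there. For $p\le0$, write the integral in $\xi_2$ as minus the integral from $r$ to $\infty$. Equation (A6) then gives $|\xi_2|\le C(s/W)^{1/2}$, and hence $|\xi_c|\le CW$.

In both regions $h\xi_2$ is bounded, and therefore so is $\xi_2'=w-\xi_2/r+2h\xi_2$. Integrating the bounds on $\xi_c$, we conclude that

$$
|\xi_c'|+\frac{|\xi_c|}{r}\le C,\qquad \int\rho\,\xi_c^2\le C\delta^4,\qquad \Psi(r):=\int_0^r\xi_c\,dr'\ \text{ is negligible}.\tag{B6}
$$

## Appendix C: Energy and amplitudes

Differentiating the ground-state equation at fixed mass gives

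$$
\mathcal A\dot\rho=Q/s+\dot\lambda,\qquad \int\dot\rho=0,\qquad \int Q\dot\rho=-s\dot T=s\|\dot\rho\|_{\mathcal A}^2 .\tag{C1}
$$

Equation (A10) then implies $\|\dot\rho\|_{\mathcal A}\le C\delta^{-3/2}$, and so $\int\mathcal R\dot\rho=O(\delta)$.

By the symmetry of $\mathcal A$,

$$
S[\xi]:=\int\dot\rho\,\mathcal M[\xi]=\frac1s\int Q\operatorname{div}(\rho\xi).
$$

Inserting Eq. (A1) and integrating by parts gives two forms:

$$
S[\xi]=-\int\xi'\phi'^2+\frac14\int\rho\,\nabla^2\operatorname{div}\xi=-\frac12\int D\phi'^2+\frac14\int\rho\,\nabla^2D .\tag{C2}
$$

**Proof of Theorem 1.** Use the first form for $\xi_1$ and the second for $\xi_2$. For $r\le2$,

$$
\xi_1'-\frac w2=\lambda-\frac{\bar w}2=O(\delta^3\ln(1/\delta)),\qquad \nabla^2(w-\operatorname{div}\xi_1)=-4 .
$$

The region $r\ge2$ contributes an exponentially small amount. Thus $S[\xi_c]=-\pi/4+O(\delta)$. Equations (B5) and (C1) give

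$$
-s\dot T=\int Q\dot\rho=\frac\pi{12}+O(\delta).\tag{C3}
$$

Since $\chi(0)=\phi_{s_0}$ and $\dot e=T$,

$$
\mathcal E=e(s_0)+(s_1-s_0)T(s_0)-e(s_1)=\int_{s_1}^{s_0}[T(s)-T(s_0)]\,ds .
$$

By Eq. (C3), the integrand is $\frac\pi{12}\ln(s_0/s)\,[1+O(\bar s^{1/3})]$, and it has a fixed sign. Integration gives Eq. (5). Equation (6) follows from $\|\sigma\|_2^2\le2\mathcal E$ and Eq. (A2). ∎

Integrating Eq. (C3) also shows that there is a constant $c_0$ with

$$
2T=\frac\pi3\Big[\frac12\ln\frac1s+c_0\Big]+O(\delta).\tag{C4}
$$

The form of this expansion is known [11]. We evaluate $c_0$ in Appendix E.

**Proof of Theorem 2.** Take $s=s_1$ and $\Theta=\theta-\frac\beta3\Psi$. Equations (B4)–(B6) give $\mathcal M[\Theta']=-\omega_n^2\Theta+\mathcal R$, with $\Theta''$ and $\Theta'/r$ bounded. By Eqs. (B3) and (A9), the moment $X=\int\Theta\sigma$ satisfies

$$
|\partial_\tau^2X+\omega_n^2X|\le C\big(\delta^{5/2}\sqrt{\mathcal E}+\mathcal E\big).\tag{C5}
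$$

The difference $X-\int\theta\sigma$ obeys the same bound, because $\Psi$ is negligible.

For the quench, Theorem 1 gives $\mathcal E\le C\eta^2\epsilon^2$. The right side of Eq. (C5) is then at most $C|\eta|\epsilon^2(|\eta|+\epsilon^{2/3})$. Also $\partial_\tau X(0)=0$, since $\chi(0)$ is real. Duhamel's formula gives Eq. (7) with $a_n(0)$ in place of $\eta\epsilon^2A_n$.

It remains to compute

$$
a_n(0)=\frac{2n+1}\pi\int_{s_1}^{s_0}ds\int\theta\dot\rho .
$$

Pair Eq. (B4) with $\dot\rho$, and use Eqs. (C2) and (C3):

$$
\omega_n^2\int\theta\dot\rho=\int\theta''\phi'^2-\frac14\int\rho\,\nabla^4\theta-\frac{\pi\beta}{12}+O(\delta).\tag{C6}
$$

Put $\Lambda=n(n+1)$, $x=2r^2-1$ and $P=P_n(x)$. Then

$$
\theta''=f(x):=4P_x+8(1+x)P_{xx}.
$$

The values $P_x(1)=\Lambda/2$ and $P_{xx}(1)=\Lambda(\Lambda-2)/8$ give

$$
f(1)=2\Lambda(\Lambda-1),\qquad \beta=2\Lambda(\Lambda-2).
$$

In the second integral of Eq. (C6) we may replace $\rho$ by $\frac12(1-r^2)_+$, with error $O(\delta)$. Green's formula then gives $\int\rho\,\nabla^4\theta=2\pi\beta+O(\delta)$.

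In the first integral, $|\theta''-f(1)|\le CW$. Equations (A4)–(A6) therefore give

$$
\int\theta''\phi'^2=2Tf(1)+J+O(\delta),\qquad J=\frac\pi4\int_{-1}^1\frac{1+x}{1-x}\,[f(x)-f(1)]\,dx .
$$

To evaluate $J$, let $d=1-(-1)^n$ and

$$
I_k=\int_{-1}^1\frac{P^{(k)}(x)-P^{(k)}(1)}{1-x}\,dx .
$$

The value $I_0=-2H_n$ is classical. Divide Legendre's equation and its derivative by $1-x$, and integrate:

$$
2I_1=\Lambda+d+\Lambda I_0,\qquad 16I_2=\Lambda(\Lambda-2)+6\Lambda(2-d)+4(\Lambda-2)I_1 .
$$

It follows that

$$
\int_{-1}^1\frac{f-f(1)}{1-x}\,dx=4I_1+16I_2-4\Lambda(2-d)=3\Lambda^2-2d-4\Lambda(\Lambda-1)H_n .
$$

Together with $\int_{-1}^1f\,dx=8\Lambda-4d$ and $\frac{1+x}{1-x}=\frac2{1-x}-1$, this gives

$$
J=\frac{\pi\Lambda}2\,[5\Lambda-6-4(\Lambda-1)H_n].
$$

Since $\omega_n^2=2\Lambda$, Eq. (C6) becomes

$$
\int\theta\dot\rho=(\Lambda-1)(2T-\pi H_n)+\frac\pi3(2\Lambda-1)+O(\delta).\tag{C7}
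$$

For $n=1$ this reduces to $2T$, in agreement with Eq. (A2).

Now insert Eq. (C4) and integrate over $s$. The interval has signed length $\eta\epsilon^2$, and $\ln s$ varies by $O(|\eta|)$ across it. Hence

$$
a_n(0)=\eta\epsilon^2\big[A_n+O(|\eta|+\epsilon^{2/3})\big].\qquad ∎
$$

## Appendix D: Acoustic modes

Take $s=s_1$. The linearization of Eq. (B3) is the Bogoliubov equation

$$
\partial_\tau^2\sigma=\operatorname{div}(\rho\nabla\mathcal A\sigma).
$$

Its radial modes $\sigma_j$ form an $\mathcal A$-orthonormal basis of the radial density perturbations of zero mass. The functions $f_j=\mathcal A\sigma_j$ satisfy $-\operatorname{div}(\rho\nabla f_j)=\Omega_j^2\sigma_j$. The functions $f_j'/\Omega_j$ are therefore orthonormal in $L^2(\rho\,d^2r)$.

To first order in $\eta$, Eq. (C1) gives

$$
\sigma(0)=\eta s\dot\rho=\eta\sum_jk_j\sigma_j,\qquad k_j=\int Q\sigma_j .
$$

Mode $j$ carries energy $\frac12\eta^2k_j^2$. By Eq. (C3), $\sum_jk_j^2=s\int Q\dot\rho\asymp\delta^3$.

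For high frequencies, write $\Omega_jk_j=\int\rho\,Q'f_j'/\Omega_j$. Bessel's inequality gives

$$
\sum_j\Omega_j^2k_j^2\le\int\rho\,Q'^2\le C\delta^2 .
$$

The last step uses Eq. (A5) for $p\ge\delta$, and $Q'=r-2h\rho$ with Eqs. (A4) and (A6) elsewhere. The fraction of the energy above a frequency $\Omega$ is thus at most $C/(\delta\Omega^2)$.

For low frequencies, Eq. (B5) gives

$$
3k_j=\int\rho\,\xi_cf_j'+\int\mathcal R\sigma_j .
$$

Apply Bessel's inequality to each term, using Eq. (B6) for the first and Eq. (A10) for the second:

$$
\sum_{\Omega_j\le\Omega}k_j^2\le C(\Omega^2\delta^4+\delta^5).
$$

The fraction below $\Omega$ is thus at most $C(\delta\Omega^2+\delta^2)$. Since $\delta\asymp\epsilon^{2/3}$, the two bounds prove Theorem 3. ∎

## Appendix E: Surface constant

Put $y=-p/\delta$. The expansion quoted in Appendix A shows that $\phi/\sqrt\delta\to\sqrt2\,q(y)$ locally uniformly, where $q$ is the Hastings–McLeod solution of $q_{yy}=yq+2q^3$. By the differential equation, first derivatives converge too.

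Let

$$
G(y)=\int_y^\infty q^2=q_y^2-yq^2-q^4,\qquad I(y)=\int_y^\infty G .
$$

Differentiation verifies the identity

$$
3\int_y^\infty q_y^2=3I+yG-qq_y .
$$

The function $e^{-I}$ is the Tracy–Widom distribution. Its tail at $y=-Y\to-\infty$ is [13]

$$
I=\frac{Y^3}{12}+\frac18\ln Y-\frac{\ln2}{24}-\zeta'(-1)+o(1).
$$

The expansion $q=\sqrt{Y/2}\,[1+O(Y^{-3})]$ may be differentiated [10]. It gives $yG=-Y^3/4-1/8+o(1)$ and $qq_y\to-1/4$. Therefore

$$
2\int_{-Y}^\infty q_y^2=\frac14\ln(C_*Y)+o(1),\qquad \ln C_*=\frac13-\frac{\ln2}3-8\zeta'(-1).
$$

The value $C_*\approx4.16$ agrees with the constant found numerically in Ref. [8].

Now split $2T=\int\phi'^2$ at $p=Y\delta$, and let $\delta\to0$ at fixed $Y$. By Eq. (A6) and dominated convergence, the outer part tends to $4\pi\int_{-Y}^\infty q_y^2$. By Eq. (A5), the inner part is

$$
\frac\pi2\Big[\ln\frac1{2Y\delta}-1\Big]+O(Y^{-3/2})+o(1).
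$$

Adding the two parts and letting $Y\to\infty$ gives

$$
2T=\frac\pi2\Big[\ln\frac{C_*}{2\delta}-1\Big]+o(1).
$$

Comparison with Eq. (C4), using $\delta=(s/2)^{1/3}$, yields $c_0=-1-\frac32\ln2-12\zeta'(-1)$.
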